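\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dec}{dec}

\begin{document}

\title{The Rank Needed to Realise a Schubert Singularity within a Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanini and McNamara showed that every singularity of a Schubert variety for $S_n$ occurs, up to smooth equivalence, between two elements of one right Kazhdan--Lusztig cell of $S_N$, with $N\le n(n+1)/2$. We lower this bound to $n(\log_2n+9)$, and we prove that no linear bound is possible. For two-sided cells, $N=4n$ suffices. We also show that quadratic growth is unavoidable if the codimension has to be preserved, and that $n(n+1)/2$ is the exact bound for interval pattern embeddings.
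\end{abstract}

\maketitle

\section{Introduction}

For $y\in S_n$, let $X_y$ be the corresponding Schubert variety of complete flags in $\C^n$. It has dimension $\ell(y)$, and its torus fixed points are the permutations $x\le y$ in the Bruhat order. Given $x\le y$ in $S_n$ and $v\le w$ in $S_N$, we say that $(v,w)$ \emph{realises} $(x,y)$ if the singularity of $X_w$ at $v$ is smoothly equivalent to that of $X_y$ at $x$. This means that some pointed variety maps smoothly to both.

The Kazhdan--Lusztig cells of a symmetric group can be read off from the Robinson--Schensted correspondence \cite{KL,Ariki}. A right cell consists of the permutations $u$ with a given insertion tableau $P(u)$, and a two-sided cell of those for which $P(u)$ has a given shape. Lanini and McNamara proved that every pair $x\le y$ in $S_n$ is realised within a right cell of some $S_N$, with $N\le n(n+1)/2$ \cite[Theorem~1.1, Proposition~2.6]{LM}. We know of no later improvement of this bound. Our first result makes it almost linear.

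\begin{Theorem}\label{thm:upper}
Let $x\le y$ in $S_n$.
\begin{enumerate}
\item The pair $(x,y)$ is realised by two elements of one right cell of $S_N$, where
\[
N\le n(\log_2n+9).
\]
More precisely, one can take $N=(2\lceil\log_2\delta\rceil+7)n$, where $\delta\le\sqrt n$ is the side of the largest square contained in the shape of $P(x)$.
\item The pair $(x,y)$ is realised by two elements of one two-sided cell of $S_{4n}$.
\end{enumerate}
\end{Theorem}

The second part suggests that a linear bound might hold for right cells as well. It does not, whatever smooth equivalences are used.

\begin{Theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that, for all large $n$, some pair $x\le y$ in $S_n$ cannot be realised within a right cell of $S_N$ unless
\[
N\ge\gamma\,n\,\frac{\log\log\log n}{\log\log\log\log n}.
\]
\end{Theorem}

So the optimal rank for right cells is $n^{1+o(1)}$ and is not $O(n)$. We do not determine its exact order between these two bounds.

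The pairs constructed in \cite{LM} come from interval pattern embeddings in the sense of Woo and Yong \cite{WY}. That is, $v$ and $w$ agree outside $n$ positions, their patterns in these positions are $x$ and $y$, and $\ell(w)-\ell(v)=\ell(y)-\ell(x)$. Our pairs have larger codimension $\ell(w)-\ell(v)$. Every subquadratic construction must change the codimension.

\begin{Theorem}\label{thm:quad}
\leavevmode
\begin{enumerate}
\item If the whole Bruhat interval $S_n$ has an interval pattern embedding into $[v,w]$, with $v,w$ in one two-sided cell of $S_N$, then $N\ge n(n+1)/2$.
\item For $n\ge40$ there is a pair $x\le y$ in $S_n$ with the following property. If it is realised by $v,w$ in one two-sided cell of $S_N$, and $\ell(w)-\ell(v)=\ell(y)-\ell(x)$, then $N\ge\binom{\lfloor n/40\rfloor+1}{2}$.
\end{enumerate}
\end{Theorem}

The algorithm of \cite{LM} puts a common prefix in front of $x$ and $y$; see \cite{Turaev} for related results on common multiples in the plactic monoid. We instead pass from the longest element to $x$ in $O(\log n)$ steps, as in a merge sort run backwards, and write the steps side by side. This is done in Section~\ref{sec:RS}. In Section~\ref{sec:slices} we check that each step contributes only a smooth factor. Section~\ref{sec:rigid} describes singularities which force a prescribed pattern to occur in every pair realising them. The lower bounds are deduced in Section~\ref{sec:lower}, and Section~\ref{sec:app} contains some applications.

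\section{Insertion tableaux}\label{sec:RS}

We write permutations as words, and put $[n]=\{1,\dots,n\}$ and $\omega_n=[n\dots21]$. The \emph{pattern} of a word with distinct letters is the permutation whose letters are in the same relative order. Write $u\equiv u'$ if $P(u)=P(u')$. We use the following standard facts \cite{FultonYT,Greene}.
\begin{itemize}
\item The relation $\equiv$ is preserved by concatenation, by restriction to an interval of letters, and by standardisation (numbering equal letters from left to right). Standardisation preserves the shape. The row and column reading words of a tableau both insert to that tableau.
\item (Greene's theorem.) Let $\inc_K(u)$, respectively $\dec_K(u)$, be the largest size of a union of $K$ increasing, respectively decreasing, subsequences of a permutation $u$. This is the number of entries in the first $K$ rows, respectively columns, of $P(u)$.
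\end{itemize}
We also need the observation of Lascoux and Sch\"utzenberger \cite{LSch} that
\begin{equation}\label{eq:central}
\omega_nu\equiv u\,\omega_n\qquad\text{for every word $u$ in the alphabet $[n]$.}
\end{equation}
Indeed, if $u$ is one letter, both sides insert to the column $1,\dots,n$ with $u$ added to its first row.

A word is \emph{V-shaped} if it is a decreasing word followed by an increasing word, either of which may be empty.

\begin{Definition}
Let $a$ and $b$ be two orderings of one set of letters. The pair $(a,b)$ is \emph{elementary} if $b$ is V-shaped and the pattern of $a$ is at most that of $b$ in the Bruhat order. A pair of permutations $(v,w)$ is a \emph{padding} of $(x,y)$ if there are factorisations $v=a_1\cdots a_r$ and $w=b_1\cdots b_r$ such that $a_i$ and $b_i$ have the same letters for each $i$, one pair $(a_i,b_i)$ has patterns $(x,y)$, and all the others are elementary.
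\end{Definition}

\begin{Lemma}\label{lem:tail}
Let $u\in S_N$ and $N_0<N$, and call the letters greater than $N_0$ large. Let $u_0$ be the word obtained by deleting them. Suppose that the large letters occur in decreasing order, that the last $n$ letters of $u$ are large, and that $P(u_0)$ has at most $n$ rows. Then $P(u)$ is obtained from $P(u_0)$ by appending $N_0+i$ to row $i$, for $1\le i\le N-N_0$.
\end{Lemma}

\begin{proof}
The letters which are not large form the subtableau $P(u_0)$. Since the large letters arrive in decreasing order, at each stage of row insertion they lie in distinct rows and increase downwards. Each of the last $n$ insertions therefore adds a large letter to the highest row not yet containing one. At the end, each of the first $n$ rows contains a large letter. So does every lower nonempty row, since it contains no other letters. The lemma follows.
\end{proof}

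\begin{Proposition}\label{prop:right}
Let $x,y\in S_n$ and $m\ge1$. Suppose that $x\equiv u_1u_2\cdots u_{2^{m-1}}$, where each $u_j$ is monotone or empty. Then $(x,y)$ has a padding $(v,w)$ in $S_{(2m+3)n}$ with $P(v)=P(w)$.
\end{Proposition}

\begin{proof}
For $1\le i\le m$, divide the $u_j$ into $2^{i-1}$ \emph{groups of level $i$}, each made of $2^{m-i}$ consecutive words. Put $x_0=\omega_n$ and $x_m=u_1\cdots u_{2^{m-1}}$. For $0<i<m$, each group of level $i$ consists of two groups of level $i+1$. Write the letters of the first in decreasing order, followed by the letters of the second in increasing order. Let $x_i$ be the concatenation of these words over all groups of level $i$.

For $1\le i\le m$, the groups of level $i$ cut $x_{i-1}$ and $x_i$ into blocks. Corresponding blocks have the same letters, and every block of $x_i$ is V-shaped. Now consider the two words
\[
\begin{array}{ccccccccc}
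V&=&x_0&x_1&\cdots&x_{m-1}&x&y,\\
W&=&x_1&x_2&\cdots&x_m&y&\omega_n.
\end{array}
\]
With $u=x_1\cdots x_my$ we have $V\equiv\omega_nu$ and $W=u\,\omega_n$. Hence $V\equiv W$ by \eqref{eq:central}, and their tableau has at most $n$ rows. Standardise both words. In each of them, the letter $j$ in the $i$-th of the $m+2$ factors becomes $(j-1)(m+2)+i$. So corresponding blocks still have the same letters.

Next we insert large letters, for the moment all written $\infty$. In the first $m$ factors, replace each pair $(a,b)$ of corresponding blocks, of length $l$ say, by $(a\,\infty^l,\ \infty^l\,b)$. Append $\infty^n$ to both words. Finally, number the large letters in decreasing order from left to right. This gives permutations $v,w$ with $(m+2)n+mn+n$ letters, and $P(v)=P(w)$ by Lemma~\ref{lem:tail}.

The word $\infty^lb$ is V-shaped. It is above $a\,\infty^l$ in the Bruhat order by the tableau criterion: compare prefixes of length at most $l$, and for longer prefixes compare the complementary suffixes. So these pairs are elementary. The pairs coming from $(y,\omega_n)$ and $(\infty^n,\infty^n)$ are elementary too, and the remaining pair has patterns $(x,y)$.
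\end{proof}

\begin{Example}
For $x=21\cdot65\cdot43\cdot87$ and $m=3$, the intermediate words and their blocks are
\[
x_0=87654321,\qquad x_1=65213478,\qquad x_2=2156\,|\,4378,\qquad x_3=21\,|\,65\,|\,43\,|\,87.
\]
For $x=12$, $y=21$ and $m=1$, the construction gives
\[
v=[4,1,10,9\,|\,2,5\,|\,6,3\,|\,8,7],\qquad w=[10,9,1,4\,|\,5,2\,|\,6,3\,|\,8,7].
\]
Both insert to the tableau with rows $(1,2,3,6,7)$, $(4,5,8)$, $(9)$, $(10)$.
\end{Example}

\begin{Proposition}\label{prop:two}
Every pair $x,y\in S_n$ has a padding $(v,w)$ in $S_{4n}$ such that $P(v)$ and $P(w)$ have the same shape.
\end{Proposition}

\begin{proof}
Write $u\oplus u'$ for $u$ followed by $u'$, with the letters of $u'$ shifted above those of $u$. By Greene's theorem, the column lengths of $P(u\oplus u')$ are those of $P(u)$ together with those of $P(u')$.

Let $\eta_k=[2k,\dots,k+2,1,2,\dots,k+1]$. Its tableau has one column of length $k$ and $k$ further columns of length $1$. The pair $(\omega_k\oplus\omega_k,\eta_k)$ is elementary, as one sees by comparing prefixes of length at most $k$ and suffixes of length less than $k$. Let $\alpha_i$ and $\beta_j$ be the column lengths of $P(x)$ and $P(y)$, and put
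\[
v=x\oplus\bigoplus_i\mathrm{id}_{\alpha_i}\oplus\bigoplus_j(\omega_{\beta_j}\oplus\omega_{\beta_j}),\qquad
w=y\oplus\bigoplus_i\omega_{\alpha_i}\oplus\bigoplus_j\eta_{\beta_j}.
\]
In both tableaux the column lengths are the $\alpha_i$, the $\beta_j$ taken twice, and $n$ ones.
\end{proof}

\section{Transversal slices}\label{sec:slices}

We draw $u\in S_N$ in a grid of unit \emph{squares} centred at $[N]^2$. Its \emph{points} are the squares $(p,u(p))$, so positions increase to the east and values to the north. For $0\le p,q\le N$, the \emph{node} $\langle p,q\rangle$ is the grid vertex $(p+\frac12,q+\frac12)$. We write $a\prec b$ if $a$ is strictly southwest of $b$. Two points $a\prec b$ form an \emph{increasing pair}, and a node $c$ is \emph{between} them if $a\prec c\prec b$.

Let $r_u(c)$ be the number of points of $u$ southwest of the node $c$. Then $v\le w$ if and only if the function
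\[
d=r_v-r_w
\]
is nonnegative. For such a pair, a node $c$ is \emph{tight} if $d(c)=0$.

The slice $\cN_{v,w}$ is the intersection of $X_w$ with the opposite Schubert cell of $v$. We recall its description from \cite[Section~3.2]{WY}, which rests on \cite[Lemma~A.4]{KL} and \cite{Fulton}. It is reduced and irreducible of dimension $\ell(w)-\ell(v)$, and a neighbourhood of $v$ in $X_w$ is the product of $\cN_{v,w}$ with an affine space. The opposite cell has one coordinate $z_{ab}$ for each increasing pair $a\prec b$ of $v$. Its flags are spanned by the initial columns of the following matrix $Z$. Label column $p$ and row $v(p)$ by the point $(p,v(p))$. The entry in row $b$ and column $a$ is $1$ if $a=b$, is $z_{ab}$ if $a\prec b$, and is $0$ otherwise. The ideal of $\cN_{v,w}$ is generated by the minors of size $p-r_w(c)+1$ in the first $p$ columns and the last $N-q$ rows, for all nodes $c=\langle p,q\rangle$.

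This submatrix contains a unitriangular block, indexed by the $p-r_v(c)$ points northwest of $c$. Let $M_c$ be the Schur complement of that block. Its columns are indexed by the points $a\prec c$ and its rows by the points $b\succ c$. Its entries are
\begin{equation}\label{eq:entry}
(M_c)_{ba}=z_{ab}+\sum_{r\ge1}(-1)^r\sum z_{aa_1}z_{a_1a_2}\cdots z_{a_rb},
\end{equation}
where the inner sum is over the chains $a\prec a_1\prec\dots\prec a_r\prec b$ with all $a_i$ northwest of $c$. Thus the ideal of $\cN_{v,w}$ is generated by the minors of size $d(c)+1$ of the matrices $M_c$. We call these the \emph{defining minors}.

The next lemma is well known, and we include a proof for completeness.

\begin{Lemma}\label{lem:product}
Let $v$ and $w$ be cut into blocks, corresponding blocks having the same letters and patterns $v_i\le w_i$. Then $v\le w$ and $\cN_{v,w}\cong\prod_i\cN_{v_i,w_i}$, compatibly with the origins.
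\end{Lemma}

\begin{proof}
At a node in the $i$-th block, $d$ equals its value at the corresponding node for $(v_i,w_i)$. Hence $v\le w$, and the nodes on the vertical lines separating the blocks are tight. If $a\prec b$ lie in different blocks, choose such a node $c$ between them, at height immediately below $b$. Then $(M_c)_{ba}=z_{ab}$, so $z_{ab}$ vanishes on $\cN_{v,w}$. Once these variables are set to zero, each $M_c$ is the corresponding matrix for some $(v_i,w_i)$ with zero rows and columns added.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
A V-shaped permutation avoids $3412$ and $4231$, so its Schubert variety is smooth \cite{LSan}. By Lemma~\ref{lem:product}, a padding $(v,w)$ of $(x,y)$ satisfies $v\le w$, and $\cN_{v,w}$ is the product of $\cN_{x,y}$ with a smooth variety. So every padding realises $(x,y)$, and (2) follows from Proposition~\ref{prop:two}.

The part of $P(x)$ below row $\delta$ is a tableau with at most $\delta$ columns. Read it by columns, and then read rows $\delta,\dots,1$. This shows that $x$ is equivalent to a product of at most $2\delta$ monotone words. Proposition~\ref{prop:right} applies with $m=\lceil\log_2\delta\rceil+2$, and $2m+3\le2\log_2\delta+9\le\log_2n+9$.
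\end{proof}

For the lower bounds we need a minimal presentation of the local ring. Let $T$ be the torus with a basis of characters $\eps_a$ indexed by the points of $v$, and give $z_{ab}$ the weight $\eps_b-\eps_a$. The entry \eqref{eq:entry} has the same weight, so every defining minor is a weight vector.

Call an increasing pair of $v$ \emph{free} if there is no tight node between its points. For each pair $a\prec b$ which is not free, choose such a node $c$, and put $g_{ab}=(M_c)_{ba}$. This is a defining minor with linear term $z_{ab}$. Hence
\[
R=\C[[z_{ab}]]/(g_{ab}:a\prec b\text{ not free})
\]
is a power series ring in the variables of the free pairs. Let $\fm$ be its maximal ideal, and $I$ the ideal generated by the images of the defining minors. Then $R/I$ is the completed local ring of $\cN_{v,w}$ at the origin. No free variable occurs in the linear term of a defining minor, so $I\subseteq\fm^2$. In particular, the number of free pairs is the embedding dimension, in agreement with \cite{LSes}.

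\section{A family of rigid singularities}\label{sec:rigid}

Let $k\ge2$. Let $\sigma\in S_k$ be an involution which commutes with $\omega_k$ and has $\sigma(k)=1$. Consider the $3k$ integer intervals
\[
[0,i-1],\qquad[i,2k-\sigma(i)],\qquad[k+i,2k]\qquad(1\le i\le k).
\]
Let $A$ consist of two copies of each. For $0\le j\le2k$, let $A_j\subset A$ consist of those containing $j$. The following properties are immediate.
\begin{itemize}
\item[(A1)] The sets $A_j$ are distinct and have $2k$ elements. Exchanging one element of $A_j$ for an element outside it never gives a set $A_{j'}$.
\item[(A2)] For $0\le j<2k$, the set $A_j\cap A_{j+1}$ contains an interval starting at $j$ and an interval ending at $j+1$.
\end{itemize}

We define $x_\sigma\in S_{8k}$ through its points. Those in $[6k]^2$ are indexed by $A$. If $[l,r]$ denotes the interval and $\iota\in\{1,2\}$ the copy, they are ordered from west to east lexicographically by $(l,r,\iota)$, and from north to south lexicographically by $(r,l,\iota)$. The other $2k$ points form a decreasing sequence $B$ to the northeast of these. The increasing pairs of $x_\sigma$ are the pairs in $A\times B$, and the pairs $[l,r]\prec[l',r']$ with $l<l'$ and $r>r'$.

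Put $p_j=2k+2j$ for $0\le j\le2k$. Let $y_\sigma$ be obtained from $\omega_{8k}$ by exchanging the entries in positions $p_j$ and $p_j+1$ for every $j$. It has $2k+1$ increasing pairs.

At the node $\langle p_j,8k-p_j\rangle$ we have $r_{y_\sigma}=1$. The points of $x_\sigma$ southwest of this node form $A_j$, and those northeast of it form $B$. So $d=2k-1$ there. At any other node $c=\langle p,q\rangle$ we have $r_{y_\sigma}(c)=\max(0,p+q-8k)$, so $d(c)$ is the smaller of the two dimensions of $M_c$. Therefore $x_\sigma\le y_\sigma$, every increasing pair is free, and there are exactly $2k+1$ defining minors. Their terms of lowest degree are
\[
\Delta_j=\det(z_{ab})_{a\in A_j,\,b\in B}\qquad(0\le j\le2k).
\]

\begin{Theorem}\label{thm:rigid}
Suppose that $(v,w)$ realises $(x_\sigma,y_\sigma)$.
\begin{enumerate}
\item There is a set $E$ of $8k$ points of $v$ in which every increasing pair is free. It has at least as many increasing pairs as $x_\sigma$, and it contains a subset $S$ with pattern $\sigma$.
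\item There is a strictly decreasing sequence $C$ of nodes such that between the points of any increasing pair of $w$ there is a tight node or a node of $C$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: the equations of lowest degree.} The $\Delta_j$ are linearly independent. So for $(x_\sigma,y_\sigma)$,
\begin{equation}\label{eq:lowest}
I\subseteq\fm^{2k},\qquad\text{and}\qquad I/\fm I\to\fm^{2k}/\fm^{2k+1}\ \text{is injective},
\end{equation}
with image $F=\operatorname{span}(\Delta_j)$. Smoothly equivalent singularities have isomorphic completed local rings after adjoining power series variables. An isomorphism between two quotients of power series rings by ideals in the squares of the maximal ideals lifts to an isomorphism of the power series rings. Adjoining variables changes neither \eqref{eq:lowest} nor the image. Hence \eqref{eq:lowest} holds for $(v,w)$ as well, with image $F'$ say.

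Let $U$ and $U'$ be the spaces of linear forms spanned by the partial derivatives of order $2k-1$ of the elements of $F$ and $F'$. We obtain a linear isomorphism $\phi\colon U\to U'$ carrying $F$ to $F'$. The space $U$ has basis $z_{ab}$, for $a\in A$ and $b\in B$. The spaces $U'$ and $F'$ are stable under the torus $T$ attached to $v$.

Let $G\subseteq GL(U)$ be the stabiliser of $F$. Choose a maximal torus $T_1$ of $G$ containing all the rescalings $z_{ab}\mapsto t_at_bz_{ab}$. These rescalings have one-dimensional weight spaces on $U$ and on $F$, so the $z_{ab}$ and the $\Delta_j$ are eigenvectors of $T_1$. Through $\phi$ the torus $T$ maps to $G$, and its image is conjugate to a subgroup of $T_1$. After composing $\phi$ with an element of $G$, we may thus assume that all $\phi(z_{ab})$ and all $\phi(\Delta_j)$ are weight vectors for $T$. The free variables have distinct weights, so the $\phi(z_{ab})$ are multiples of distinct free variables. Let $\rho(a,b)$ be the weight of $\phi(z_{ab})$. These weights are distinct roots of type $A$.

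\emph{Step 2: the weights.} All monomials of $\phi(\Delta_j)$ have the same weight. So for $b\ne b'$, the nonzero vector $\rho(a,b)-\rho(a,b')$ does not depend on $a\in A_j$. By (A2) it does not depend on $a\in A$. A nonzero vector which is not a root is a difference of two roots in at most four ways. As $|A|>4$, our vector is a root. Hence $\rho(a,b)$ and $\rho(a,b')$ have the same positive term or the same negative term.

Fix $a_0\in A$. It follows that the distinct roots $\rho(a_0,b)$ all share one term. We can therefore write $\pm\rho(a_0,b)=\eps_{f(b)}-\eps_{f(a_0)}$, with a fixed sign and distinct points $f(b)$. For any $a\in A$ we then have $\pm\rho(a,b)=\eps_{f(b)}+\xi_a$, where $\xi_a$ is independent of $b$ and has at most three nonzero coordinates. Since $|B|\ge4$, some $f(b)$ is outside the support of $\xi_a$. This forces $\xi_a=-\eps_{f(a)}$ for some point $f(a)$. Thus
\[
\rho(a,b)=\pm(\eps_{f(b)}-\eps_{f(a)})\qquad(a\in A,\ b\in B),
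\]
and $f$ is an injection from $A\cup B$ to the points of $v$.

We assume that the sign is $+$. The other case is the same after turning the picture by $180^\circ$ and transposing the $M_c$. This does not affect the conclusions, since $\sigma$ commutes with $\omega_k$. Now $f(a)\prec f(b)$ is a free pair for all $a\in A$ and $b\in B$. Put $E=f(A\cup B)$. A node between two points of $E$ is between some $f(a)$ and some $f(b)$, so every increasing pair in $E$ is free.

\emph{Step 3: the nodes.} From now on $I$ and $\fm$ refer to $(v,w)$. The $T$-module $I/\fm I\cong F'$ has the weights
\[
\chi_j=\sum_{b\in B}\eps_{f(b)}-\sum_{a\in A_j}\eps_{f(a)},
\]
each with multiplicity one, and it is spanned by defining minors. Choose a defining minor $\mu_j$ of weight $\chi_j$ with nonzero image, say a minor of $M_{c_j}$. Its weight shows that its columns are $f(A_j)$ and its rows are $f(B)$. We claim that, for $a\in A$,
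\begin{equation}\label{eq:sw}
f(a)\prec c_j\iff a\in A_j.
\end{equation}
Suppose that $f(a)\prec c_j$ and $a\notin A_j$. Replacing one column of $\mu_j$ by $f(a)$ gives another defining minor. Its image in $\fm^{2k}/\fm^{2k+1}$ is a determinant of distinct free variables, and so is a nonzero element of $F'$. By (A1) its weight is none of the $\chi_{j'}$. This contradiction proves the claim.

By \eqref{eq:sw} and (A1), no $c_j$ is weakly southwest of another. So they can be arranged in a strictly decreasing sequence $C$. If $c_{j'}$ came strictly between $c_j$ and $c_{j+1}$ in this sequence, we would have $A_j\cap A_{j+1}\subseteq A_{j'}$, contrary to (A2). Hence $c_0,\dots,c_{2k}$ run from northwest to southeast, or in the opposite direction.

Assume the first alternative, and let $a$ be a copy of $[l,r]$. By \eqref{eq:sw}, the point $f(a)$ is west of $c_l$ and south of $c_r$. It is east of $c_{l-1}$ if $l>0$, and north of $c_{r+1}$ if $r<2k$. So $f$ takes increasing pairs to increasing pairs, and the images of one copy of each $[i,2k-\sigma(i)]$ have pattern $\sigma$. The second alternative is the reflection of the first in the diagonal, and gives the pattern $\sigma^{-1}=\sigma$. This proves (1).

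\emph{Step 4: increasing pairs of $w$.} By Nakayama's lemma, the $g_{ab}$ and the $\mu_j$ generate the ideal of $\cN_{v,w}$ in $\C[[z_{ab}]]$. Suppose that (2) fails for some increasing pair, and let $w'>w$ be obtained by exchanging its two entries. The functions $r_w$ and $r_{w'}$ differ only at nodes between the two points. So all the $g_{ab}$ and $\mu_j$ are defining minors for $(v,w')$ too. This gives $\dim\cN_{v,w'}\le\dim\cN_{v,w}$, contradicting $\ell(w')>\ell(w)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

By Lemma~\ref{lem:product}, appending fixed points does not change a slice. We may therefore regard $(x_\sigma,y_\sigma)$ as a pair in $S_n$ for any $n\ge8k$.

\subsection{Realisations which preserve the codimension}

\begin{Lemma}\label{lem:stair}
Let $v,w$ lie in one two-sided cell of $S_N$. Suppose that they agree outside $n'$ positions, where their patterns are $x'$ and $y'$. Let $s\ge1$ be an integer such that $\inc_K(y')+\dec_L(x')<n'$ whenever $K,L\ge0$ and $K+L<s$. Then $N\ge s(s+1)/2$.
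\end{Lemma}

\begin{proof}
We show that the common shape $\lambda$ contains every box $(i,j)$ with $i+j\le s+1$. If one is missing, let $(K+1,L+1)$ be the first missing box on its diagonal. Then $K+L<s$. The first $K$ rows and the first $L$ columns cover $\lambda$ and overlap in $KL$ boxes, so
\[
\inc_K(w)+\dec_L(v)=N+KL.
\]
In the common subword of length $N-n'$, a union of $K$ increasing subsequences and a union of $L$ decreasing subsequences share at most $KL$ letters. So the left side is at most $N-n'+KL+\inc_K(y')+\dec_L(x')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
For (1), apply Lemma~\ref{lem:stair} with $x'=\mathrm{id}_n$, $y'=\omega_n$ and $s=n$.

For (2), take $(x_\sigma,y_\sigma)$ with $k=\lfloor n/8\rfloor$ and $\sigma=[k,2,3,\dots,k-1,1]$. The two slices are smoothly equivalent and have the same dimension, so they have the same embedding dimension. Thus the number of free pairs of $v$ is the number of increasing pairs of $x_\sigma\in S_{8k}$. By Theorem~\ref{thm:rigid}(1), all free pairs lie in $E$, and $E$ has exactly as many increasing pairs as $x_\sigma$.

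In $R$, each $z_{ab}$ is a series in the free variables whose monomials have weight $\eps_b-\eps_a$. So $z_{ab}$ vanishes on $\cN_{v,w}$ unless $a,b\in E$. Let $(p,q)$ be a point of $v$ outside $E$. For every flag $V_\bullet$ in $\cN_{v,w}$, the space $V_p$ then contains the $q$-th basis vector, and $V_{p-1}$ lies in the span of the other basis vectors. These conditions are closed. The closure of $\cN_{v,w}$ is the Richardson variety of $[v,w]$, which contains the flag $w$. Hence $w(p)=q$.

So $v$ and $w$ agree outside the $8k$ positions of $E$. Let $x',y'$ be their patterns in these positions. Comparing the matrices $M_c$ as in Lemma~\ref{lem:product} gives $x'\le y'$ and $\cN_{v,w}\cong\cN_{x',y'}$. Counting dimensions, we find that $y'$ has as many increasing pairs as $y_\sigma$, namely $2k+1$. Every integer $j\ge0$ satisfies $j\le\frac14\binom j2+\frac52$, and $x'$ has an increasing subsequence of length $k-2$. Therefore
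\[
\inc_K(y')\le\frac{2k+1}4+\frac{5K}2,\qquad\dec_L(x')\le8k-(k-2)+L.
\]
The sum is less than $8k$ when $K+L\le k/5-1$. So Lemma~\ref{lem:stair} applies with $s=\lfloor k/5\rfloor=\lfloor n/40\rfloor$.
\end{proof}

\subsection{No linear bound for right cells}

We will count the points of a permutation which can be covered by few monotone sequences in each of a family of horizontal strips. Up to a small error, this count depends only on the right cell. On the other hand, Theorem~\ref{thm:rigid} will show that it increases from $v$ to $w$, after a change of scale. Repeating the argument gives a contradiction unless $N$ is large.

The link between tight rank conditions and smoothness was studied by Lapid \cite{Lapid}. The splitting into $231$-avoiding and $312$-avoiding sets used below resembles a colouring of Claesson, Jel\'inek and Steingr\'imsson \cite{CJS}. We begin with two general lemmas.

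\begin{Lemma}\label{lem:hull}
Let $v\le w$ and let $\mathcal Z$ be a set of tight nodes. Let $\Omega$ be the set of squares having a node of $\mathcal Z$ to the northwest and a node of $\mathcal Z$ to the southeast. Then $\Omega$ contains at least as many points of $v$ as of $w$.
\end{Lemma}

\begin{proof}
The number of points of $v$ minus the number of points of $w$ in a single square is an alternating sum of the values of $d$ at its corners. Summing over $\Omega$ gives $\sum_cd(c)\kappa(c)$. Here $\kappa(c)$ counts the squares of $\Omega$ adjacent to $c$, with sign $+$ for the southwest and northeast squares and sign $-$ for the other two. It suffices to show that $\kappa(c)\ge0$ for $c\notin\mathcal Z$.

If both negative squares are in $\Omega$, then so are both positive squares. Suppose that only one negative square is in $\Omega$, say the southeast one. Some node of $\mathcal Z$ is then weakly northwest of $c$, and it is strictly west or strictly north of $c$. Accordingly, the southwest or the northeast square is in $\Omega$. The other case is symmetric.
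\end{proof}

\begin{Lemma}\label{lem:forest}
Let $Y$ be a set of points of a permutation which avoids $231$, or which avoids $312$. There is a function $\tau\colon Y\to\mathbb Z_{>0}$ with the following properties. Each of its fibres is an increasing sequence. For each $H\ge1$, the points with $\tau>H$ can be separated into decreasing sequences by at most $|Y|/H$ horizontal cuts.
\end{Lemma}

\begin{proof}
By rotation we may assume that $Y$ avoids $231$. Let $\tau(z)$ be the number of points of $Y$ weakly southeast of $z$. The first property is clear.

List the points with $\tau>H$ from south to north as $z_1,z_2,\dots$. Cut just below $z_{r+1}$ whenever it is east of $z_r$. Such a point $z_{r+1}$ is east of all of $z_1,\dots,z_r$, since $Y$ avoids $231$. So these points form an increasing sequence. For the same reason, no point of $Y$ is weakly southeast of two of them. Hence there are at most $|Y|/H$ of them.
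\end{proof}

Let $k\ge16$ be a power of $4$. Identify $[k]$ with the binary strings of length $\log_2k$ in lexicographic order. Let $\sigma=\sigma_k$ reverse a string and exchange $0$ with $1$. It satisfies the assumptions of Section~\ref{sec:rigid}. For the rest of this section, let $v,w\in S_N$ realise $(x_\sigma,y_\sigma)$ and satisfy $P(v)=P(w)$. Take $S$ and $C$ from Theorem~\ref{thm:rigid}, and note that $N\ge8k$.

A \emph{box} is a rectangle made of squares, and a \emph{strip} is a box of full width $N$. If the diagram of $\sigma$ is divided evenly into $4\times4$ parts, each part contains $k/16$ points. Choose points of $S$ from the southwest and northeast corner parts, and let $Q_0$ be the smallest box containing them. Then $Q_0$ contains at least $k/4$ points of $S$. It has no tight interior node, because the chosen pair is free.

Put
\[
t=\lceil32N/k\rceil,\qquad m_0=4^t,\qquad m_{i+1}=m_i^4.
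\]
In particular $m_i\ge8t$ for all $i$. Let $i<j$ and $m_j\le k$. A set of points of $u\in S_N$ is \emph{$(i,j)$-tame} if the grid can be cut into at most $N/m_j$ strips, in each of which the set is a union of $m_i$ increasing and $m_i$ decreasing sequences, possibly empty. Let $\theta_u(i,j)$ be the largest size of such a set.

\begin{Lemma}\label{lem:tame}
Let $i<j$ and $m_j\le k$.
\begin{enumerate}
\item $\theta_v(i,j)\ge\theta_w(i,j)-N/t$.
\item An $(i,j)$-tame set of points of $v$ contains at most $N/t$ points of $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $K=m_i$ and $m=m_j$, so that $m\ge K^4$.

(1) The restrictions of $v$ and $w$ to a strip have the same insertion tableau, hence the same $\inc_K$ and $\dec_K$. A tame set for $w$ has at most $\inc_K+\dec_K$ points in each of its strips. In the same strip, $K$ increasing and $K$ decreasing sequences of $v$ can cover at least $\inc_K+\dec_K-K^2$ points. The total loss is at most $K^2N/m\le N/t$.

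(2) Divide $S$ by height into $k/m$ consecutive groups of $m$ points. Each group has pattern $\sigma_m$. If the diagram of $\sigma_m$ is divided evenly into $\sqrt m\times\sqrt m$ parts, each part contains one point. So a monotone sequence in a group has at most $2\sqrt m$ points. There are at most $k/m+N/m\le2N/m$ nonempty intersections of a group with a strip. Hence the tame set contains at most
\[
\frac{2N}m\cdot2K\cdot2\sqrt m\le\frac{8N}K\le\frac Nt
\]
points of $S$.
\end{proof}

\begin{Proposition}\label{prop:increment}
Suppose that $m_j\le k$ and $j-i=t^2(e+2)$ for an integer $e\ge1$. Then there are $i\le i'<j'\le j$ with $j'-i'=e$ and
\[
\theta_w(i',j')\ge\theta_v(i,j)+\frac k4-\frac{3N}t.
\]
\end{Proposition}

\begin{proof}
Put $K=m_i$. Let $D$ be a largest $(i,j)$-tame set for $v$. Cut its strips further along the two horizontal sides of $Q_0$, and call the results \emph{big strips}. In each big strip we fix $2K+1$ monotone \emph{chains}. They are the $2K$ sequences covering $D$ there, and the sequence of nodes of $C$ in the strip. For this purpose the node $\langle p,q\rangle$ is counted as lying in row $q$.

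\emph{Step 1: points close to a chain.} For $h\in\{m_i,\dots,m_j\}$, form the \emph{$h$-strips} by cutting the big strips above each row whose index is divisible by $h$. They have height at most $h$, and there are at most $N/m_j+2+N/h\le4N/h$ of them. The partitions for different $h$ are nested.

The \emph{span} of a chain in an $h$-strip is the smallest closed real interval containing the abscissae of its members in that strip; it may be empty. A point of $w$ is \emph{$h$-close} if its abscissa lies in the span of some chain in its own $h$-strip. The spans of one chain in successive $h$-strips are disjoint and monotonically ordered, and each $h$-strip has at most $h$ points of $w$. So the $h$-close points in a big strip are a union of $(2K+1)h$ monotone sequences.

The set of $h$-close points grows with $h$. Consider the $t+1$ scales from $m_i$ to $m_j$ whose indices are spaced by $t(e+2)$. There are two consecutive ones $h<H$ such that at most $N/t$ points are $H$-close but not $h$-close. Discard these points.

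\emph{Step 2: points surrounded by tight nodes.} In each $H$-strip, the complement in $\mathbb R$ of the spans has at most $2K+2$ components. The squares of the strip with abscissa in a given component form a box. Cut these boxes along the vertical sides of $Q_0$. We obtain at most $2K+4$ disjoint boxes in each $H$-strip, and the points of $w$ in these boxes are those which are not $H$-close. Each box $Q$ contains no point of $D$, has no interior node in $C$, and is either contained in $Q_0$ or disjoint from it.

Let $\Omega_Q\subseteq Q$ be the set given by Lemma~\ref{lem:hull} for the tight interior nodes of $Q$. It is empty if $Q\subseteq Q_0$. So $\Omega=\bigsqcup_Q\Omega_Q$ contains no point of $D\cup(S\cap Q_0)$. By Lemmas~\ref{lem:hull} and~\ref{lem:tame}(2), the number of points of $w$ in $\Omega$ is at most
\begin{equation}\label{eq:omega}
N-|D|-\frac k4+\frac Nt.
\end{equation}
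Discard these points too.

\emph{Step 3: the other points.} Let $Y_Q$ be the set of points of $w$ in $Q$ with no tight interior node of $Q$ to their northwest. Let $Y'_Q$ be the set of the other points of $w$ in $Q\setminus\Omega_Q$. These have no such node to their southeast.

By Theorem~\ref{thm:rigid}(2), there is a tight interior node of $Q$ between the points of any increasing pair of $w$ in $Q$. In an occurrence of $231$ in $Y_Q$, such a node for the first two points would be northwest of the third. So $Y_Q$ avoids $231$. Similarly $Y'_Q$ avoids $312$.

Apply Lemma~\ref{lem:forest} to each $Y_Q$ and each $Y'_Q$, obtaining a function $\tau$ on their disjoint union. Consider the $t+1$ scales from $h$ to $H$ whose indices are spaced by $e+2$. There are two consecutive ones $h'<H'$ such that at most $N/t$ points have $h'<\tau\le H'$. Discard these as well.

Let $D'$ be the set of points of $w$ which have not been discarded. By \eqref{eq:omega},
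\[
|D'|\ge|D|+\frac k4-\frac{3N}t.
\]
Refine the $H$-strips by the cuts which Lemma~\ref{lem:forest} provides for the points with $\tau>H'$. There are at most $N/H'$ such cuts in all, so the number of strips is at most $5N/H'\le N/(H')^{1/4}$. Since $K\le h\le h'$, in each strip $D'$ is a union of at most
\[
(2K+1)h+2(2K+4)(h'+1)\le27(h')^2\le(h')^4
\]
monotone sequences. Define $i'$ and $j'$ by $h'=m_{i'-1}$ and $H'=m_{j'+1}$. Then $j'-i'=e$, and $D'$ is $(i',j')$-tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $k$ be the largest power of $4$ with $8k\le n$, so that $k>n/32$. Take the pair $(x_\sigma,y_\sigma)$ with $\sigma=\sigma_k$, and keep the notation above. Since $4N/t\le k/8$, Proposition~\ref{prop:increment} and Lemma~\ref{lem:tame}(1) together give
\begin{equation}\label{eq:gain}
\theta_v(i',j')\ge\theta_v(i,j)+k/8.
\end{equation}
Put $e_0=1$ and $e_{r+1}=t^2(e_r+2)$, so that $e_t\le(3t^2)^t$. If $m_{e_t}\le k$, we can start from $(i,j)=(0,e_t)$ and apply \eqref{eq:gain} $t$ times. This produces a set of at least $tk/8\ge4N$ points of $v$, which is impossible. Hence $k<m_{e_t}$, and so
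\[
\log_4k<t\cdot4^{(3t^2)^t}.
\]
It follows that $\log\log\log k=O(t\log t)$. For large $k$, therefore, $t$ is at least a positive constant times $\log\log\log k/\log\log\log\log k$. The theorem follows because $N\ge k(t-1)/32$.
\end{proof}

\section{Some applications}\label{sec:app}

Theorem~\ref{thm:upper} applies to every invariant of smooth equivalence. One example is the Kazhdan--Lusztig polynomial $P_{x,y}$, which records local intersection cohomology.

\begin{Corollary}
Every Kazhdan--Lusztig polynomial $P_{x,y}$ with $x\le y$ in $S_n$ occurs within a right cell of some $S_N$ with $N\le n(\log_2n+9)$, and within a two-sided cell of $S_{4n}$. If $x$ is the identity, it occurs within a right cell of $S_{7n}$.
\end{Corollary}

Williamson proved that the largest torsion prime in the local integral intersection cohomology of Schubert varieties for $S_n$ grows at least exponentially in $n$ \cite{Williamson}. Transferring his examples gives the next statement, for which the bound of \cite{LM} would give $N=O((\log p)^2)$.

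\begin{Corollary}
For infinitely many primes $p$ there are $v\le w$ in one right cell of $S_N$, with $N=O(\log p\,\log\log p)$, such that the stalk or costalk at $v$ of the integral intersection cohomology complex of $X_w$ has $p$-torsion. For two-sided cells one can take $N=O(\log p)$.
\end{Corollary}

The coefficients $\mu_{x,y}$, the characteristic cycle multiplicities and the base change coefficients considered in \cite[Section~4]{LM} also depend on the codimension. Theorem~\ref{thm:upper} does not transfer them. By Theorem~\ref{thm:quad}, a general construction which transfers them by preserving the slice itself needs quadratic rank.

\begin{thebibliography}{99}

\bibitem{Ariki}
Ariki S., Robinson--Schensted correspondence and left cells, \textit{Adv. Stud. Pure Math.} \textbf{28} (2000), 1--20.

\bibitem{CJS}
Claesson A., Jel\'inek V., Steingr\'imsson E., Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns, arXiv:1111.5736.

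\bibitem{Fulton}
Fulton W., Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, \textit{Duke Math.~J.} \textbf{65} (1992), 381--420.

\bibitem{FultonYT}
Fulton W., Young tableaux, Cambridge University Press, Cambridge, 1997.

\bibitem{Greene}
Greene C., An extension of Schensted's theorem, \textit{Adv. Math.} \textbf{14} (1974), 254--265.

\bibitem{KL}
Kazhdan D., Lusztig G., Representations of Coxeter groups and Hecke algebras, \textit{Invent. Math.} \textbf{53} (1979), 165--184.

\bibitem{LSan}
Lakshmibai V., Sandhya B., Criterion for smoothness of Schubert varieties in ${\rm Sl}(n)/B$, \textit{Proc. Indian Acad. Sci. Math. Sci.} \textbf{100} (1990), 45--52.

\bibitem{LSes}
Lakshmibai V., Seshadri C.S., Singular locus of a Schubert variety, \textit{Bull. Amer. Math. Soc.} \textbf{11} (1984), 363--366.

\bibitem{LM}
Lanini M., McNamara P.J., Singularities of Schubert varieties within a right cell, \textit{SIGMA} \textbf{17} (2021), 070, 9~pages, arXiv:2003.08616.

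\bibitem{Lapid}
Lapid E., A tightness property of relatively smooth permutations, arXiv:1710.06115.

\bibitem{LSch}
Lascoux A., Sch\"utzenberger M.-P., Le mono\"ide plaxique, in Noncommutative Structures in Algebra and Geometric Combinatorics (Naples, 1978), CNR, Rome, 1981, 129--156.

\bibitem{Turaev}
Turaev D., Principal ideals in a plactic monoid always intersect, arXiv:2410.11047.

\bibitem{Williamson}
Williamson G., On torsion in the intersection cohomology of Schubert varieties, \textit{J.~Algebra} \textbf{475} (2017), 207--228.

\bibitem{WY}
Woo A., Yong A., Governing singularities of Schubert varieties, \textit{J.~Algebra} \textbf{320} (2008), 495--520, arXiv:math/0603273.

\end{thebibliography}
\end{document}
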